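\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22.7cm,width=17cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\bt}{{\bf t}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\title[The Huang--Yang formulas for $\PP^1_{m_1,m_2}$]
{A short proof of the Huang--Yang formulas for Gromov--Witten invariants of $\PP^1$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Yang associated a matrix difference equation to the orbifold line $\PP^1_{m_1,m_2}$. They proved existence, uniqueness and explicit formulas for its normalized formal solutions, and showed that these solutions compute the $k$-point functions of Gromov--Witten invariants when $m_1=1$ or $m_2=1$. We give short proofs of all three results by passing from finite matrices to doubly infinite ones. The proof of the last result works for every pair $(m_1,m_2)$, and so establishes their conjecture in general.
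\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix positive integers $m_1,m_2$, and put $l=m_1+m_2$ and $\rho=m_1m_2/l$. We write $\PP^1_{m_1,m_2}$ for the projective line with two orbifold points of orders $m_1$ and $m_2$. Huang and Yang \cite{HY} conjectured a closed formula for its Gromov--Witten (GW) invariants in all genera, and proved it when $\min(m_1,m_2)=1$. We give a simpler proof, which does not need this restriction.

We follow the notation of \cite{HY}. The orbifold cohomology has a basis $\phi_0,\dots,\phi_{l-1}$, where $\phi_0=1$, $\phi_{m_1}=[{\rm pt}]$, and the other $\phi_a$ are the units of the twisted sectors. The class $\phi_a$ has degree $2q_a$, with
\[
q_a=\frac a{m_1}\quad(0\le a\le m_1),\qquad q_a=\frac{l-a}{m_2}\quad(m_1<a<l).
\]
We say that $a$ is of \emph{kind~$1$} if $1\le a\le m_1$, and of \emph{kind~$2$} if $m_1<a<l$. The Poincar\'e pairing is given by $\langle\phi_0,\phi_{m_1}\rangle=1$, and by $\langle\phi_a,\phi_b\rangle=1/m_\nu$ when $a,b$ are both of kind $\nu$ and $q_a+q_b=1$. All other pairings are zero. The GW invariant $\langle\tau_{i_1}(\phi_{a_1})\cdots\tau_{i_k}(\phi_{a_k})\rangle_{g,d}$ of genus $g$ and degree $d$ is zero unless
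\begin{equation}\label{dim}
2g-2+\frac d\rho+k=\sum_{j=1}^k(i_j+q_{a_j}).
\end{equation}
Put $q_{m_1,i}=(i+1)!$, and $q_{a,i}=m_\nu\, q_a(q_a+1)\cdots(q_a+i)$ for $a\ne m_1$ of kind $\nu$. For $1\le a_1,\dots,a_k<l$, the \emph{$k$-point function} is
\[
F_{a_1,\dots,a_k}(\lambda_1,\dots,\lambda_k;Q;\e)=\sum_{i_1,\dots,i_k\ge0}\prod_{j=1}^k\frac{Q^{(1-q_{a_j})\rho}\e^{q_{a_j}}q_{a_j,i_j}}{\lambda_j^{i_j+q_{a_j}+1}}\sum_{g,d\ge0}\e^{2g-2}Q^d\Bigl\langle\prod_{j=1}^k\tau_{i_j}(\phi_{a_j})\Bigr\rangle_{g,d}.
\]

For $\PP^1$ itself, an expression for these functions through traces of $2\times2$ matrices was conjectured in \cite{DY2} and proved in \cite{DYZ,Marchal}. Its orbifold version in \cite{HY} is based on the \emph{topological difference equation} (TDE)
\begin{equation}\label{TDE}
M(z-1,s)W(z,s)=W(z,s)M(z,s),\qquad W=\bigl(z-\tfrac12\bigr)e_{1,m_1}-se_{1,l}+s\sum_{i=2}^le_{i,i-1},
\end{equation}
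where $M$ is an $l\times l$ matrix and the $e_{i,j}$ are matrix units. Let $K_a=\sum_{j=1}^ae_{j,m_1-a+j}$ for $a$ of kind~1, and $K_a=-\sum_{j=1}^{l-a}e_{a+j,m_1+j}$ for $a$ of kind~2.

\begin{theorem}[{\cite[Theorem 1]{HY}}]\label{thm1}
For each $a=1,\dots,l-1$, equation \eqref{TDE} has exactly one solution $M_a$ with entries in $z^{1-q_a}\CC(s)((z^{-1}))$ such that
\begin{equation}\label{form}
M_a(z,s)=z^{1-q_a}\bigl(K_a+O(z^{-1})\bigr).
\end{equation}
\end{theorem}

For $a,b$ of the same kind $\nu$, set
\[
S_{a,b}(\lambda,\mu)=\frac{m_\nu(q_a\lambda+q_b\mu)}{\lambda^{q_a}\mu^{q_b}(\lambda-\mu)^2}\quad\text{if }q_a+q_b=1,\qquad S_{m_1,m_1}(\lambda,\mu)=\frac{m_1}{(\lambda-\mu)^2},
\]
and set $S_{a,b}=0$ in all other cases. The conjecture of Huang and Yang \cite[Conjecture~1]{HY} is that, for $k\ge2$,
\begin{align}
F_{a_1,\dots,a_k}(\lambda_1,\dots,\lambda_k;Q;\e)={}&-\sum_{\sigma\in S_k/C_k}\frac{\Tr M_{a_{\sigma(1)}}\bigl(\frac{\lambda_{\sigma(1)}}\e,\frac{Q^\rho}\e\bigr)\cdots M_{a_{\sigma(k)}}\bigl(\frac{\lambda_{\sigma(k)}}\e,\frac{Q^\rho}\e\bigr)}{\prod_{i=1}^k(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}\notag\\
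&-\delta_{k,2}\Bigl(\frac{Q^\rho}\e\Bigr)^{2-q_{a_1}-q_{a_2}}S_{a_1,a_2}(\lambda_1,\lambda_2).\label{kpoint}
\end{align}
The sum is over the cyclic orderings of $1,\dots,k$, and $\sigma(k+1)=\sigma(1)$.

\begin{remark}
When $k=2$ and $q_{a_1}+q_{a_2}=1$, the last term is printed in \cite{HY} without the factor $Q^\rho$. The two versions agree at $Q=1$, and \eqref{dim} forces this factor for general $Q$.
\end{remark}

The matrices $M_a$ can be written in terms of the generalized Bernoulli polynomials, which are given by $\bigl(\frac t{e^t-1}\bigr)^\kappa e^{yt}=\sum_{n\ge0}B_n(\kappa,y)t^n/n!$.

\begin{theorem}[{\cite[Theorem 2]{HY}}]\label{thm2}
The $(i,j)$ entry of $M_a$ is $g_a(z,i,j)$ for $j\le m_1$ and $-g_a(z,i,j-l)$ for $j>m_1$, where
\[
g_a(z,i,j)=\sum_{\ell\ge-1}\sum_{n\ge0}\sum_{r=0}^p\frac{(-1)^r\,s^{p+\ell+1}\,m^n}{\bar m^{\,p}\,r!\,(p-r)!\,z^{q_a+\ell+n}}\binom{-\ell-q_a}{n}B_n\Bigl(1-\ell-q_a,\frac{y+\bar mr}m-\ell\Bigr).
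\]
Only those $\ell$ for which $p$ is a nonnegative integer are included, and
\[
(m,\bar m,p,y)=\begin{cases}\bigl(m_1,\ m_2,\ \frac{m_1\ell+a+j-i}{m_2},\ i-\frac12-a\bigr),&a\text{ of kind }1,\\[4pt]
\bigl(m_2,\ m_1,\ \frac{m_2\ell+i-j-a}{m_1},\ j-\frac12+a-m_1\bigr),&a\text{ of kind }2.\end{cases}
\]
\end{theorem}

(The summation indices $\ell_1,\ell_2,\ell_3$ of \cite{HY} are $\ell+n,\ell,r$.)

The GW invariants are assembled in the free energy, which we take at $Q=1$:
\[
\F=\sum_{g,d,k\ge0}\frac{\e^{2g-2}}{k!}\sum_{a_j,\,i_j}T^{a_1}_{i_1}\cdots T^{a_k}_{i_k}\,\langle\tau_{i_1}(\phi_{a_1})\cdots\tau_{i_k}(\phi_{a_k})\rangle_{g,d}.
\]
By work of Milanov--Tseng \cite{MT} and Carlet--van de Leur \cite{CL}, $e^\F$ is a tau-function of the bigraded Toda hierarchy \cite{Carlet}. We quote the Lax equations that this gives as Theorem~A in Section~\ref{secGW}. Together with \eqref{dim} and the string equation, they are our only geometric input, and they are also the starting point of \cite{HY}. From them we derive the following statement, whose case $\min(m_1,m_2)=1$ is \cite[Theorem~3]{HY}.

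\begin{theorem}\label{thm3}
Formula \eqref{kpoint} holds for all $m_1,m_2\ge1$, all $k\ge2$ and all $1\le a_1,\dots,a_k<l$.
\end{theorem}

To our knowledge, the only earlier proofs for orbifold targets are those of \cite{HY}. There, Theorem~\ref{thm1} is obtained by a graded induction on four matrix blocks, and Theorem~\ref{thm2} from a fundamental matrix and its inverse. The case $m_2=1$ of Theorem~\ref{thm3} uses the theory of matrix resolvents of type $(m_1,1)$ built in \cite{FYZ}, a second uniqueness statement, and a comparison of two tau-structures. We use none of these results. We treat $M_a$ as a window of a $\ZZ\times\ZZ$ matrix annihilated on both sides by one scalar difference operator. Uniqueness then follows by looking at one coefficient, and existence by one conjugation. Formula \eqref{kpoint} comes from a commutator identity, \eqref{key} below, for the generating series of the fractional powers of the Lax operator.

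Several ideas are borrowed. Cyclic trace formulas, and their proof by inserting one point at a time, come from the matrix-resolvent method \cite{BDY,DY1,FYZ}. Gamma-function solutions, the transposition exchanging $m_1$ and $m_2$, and the initial Lax operator all appear in \cite{HY}. Conjugation by the exponential of a shift is familiar from \cite{OP,Takasaki}. The commutator of a band matrix with a half-line projection is the Christoffel--Darboux matrix of \cite{BEH}, and the form $c$ in Lemma~\ref{two} is the usual cocycle of $\mathfrak{gl}_\infty$ \cite{JM}.

Section~\ref{secTDE} contains the uniqueness part of Theorem~\ref{thm1}. Section~\ref{secExp} gives existence together with Theorem~\ref{thm2}. Theorem~\ref{thm3} is proved in Section~\ref{secGW}.

\section{Formal solutions to the TDE}\label{secTDE}

In this section and the next, series belong to $z^{-q}\CC(s)((z^{-1}))$ for a fixed rational $q$, and $s$ is omitted from the notation. Consider the $\ZZ\times\ZZ$ matrix
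\[
D=\sum_{i\in\ZZ}\Bigl(se_{i,i-m_1}-\bigl(z+i-\tfrac12\bigr)e_{i,i}+se_{i,i+m_2}\Bigr).
\]
We call a $\ZZ\times\ZZ$ matrix $Y(z)$ of series a \emph{kernel} if
\[
DY=YD=0,\qquad Y_{i+1,j+1}(z)=Y_{i,j}(z+1).
\]
The \emph{window} is the set of $(i,j)$ with $1-m_1\le i\le m_2$ and $1-m_2\le j\le m_1$. On it, $j-i$ takes exactly the values in $N=\{1-2m_2,\dots,2m_1-1\}$. We arrange the window entries of any $Y$ in an $l\times l$ matrix:
\[
M[Y]_{i,j}=\begin{cases}Y_{i-m_1,\,j},&1\le j\le m_1,\\-Y_{i-m_1,\,j-l},&m_1<j\le l.\end{cases}
\]
By the definition of $K_a$, the matrix $M[Y]$ has the form \eqref{form} if and only if, on the window,
\begin{equation}\label{lead}
z^{q_a-1}Y_{i,j}=O(z^{-1})+\begin{cases}\delta_{j-i,\,m_1(2-q_a)},&a\text{ of kind }1,\\ \delta_{i-j,\,m_2(2-q_a)},&a\text{ of kind }2.\end{cases}
\end{equation}

\begin{lemma}\label{dict}
The map $Y\mapsto M[Y]$ is a bijection from kernels to solutions of \eqref{TDE}.
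\end{lemma}

\begin{proof}
The equations $DY=0$ and $YD=0$ are recursions of order $l$, one in the row index and one in the column index, with extreme coefficients $s\neq0$. So arbitrary values on the window extend uniquely to a solution $Y$ of both. For such a $Y$, put $Y'_{i,j}=Y_{i-1,j}(z)$ and $Y''_{i,j}=Y_{i,j+1}(z-1)$. Then
\[
W(z)\,M[Y](z)=sM[Y'],\qquad M[Y](z-1)\,W(z)=sM[Y''].
\]
Indeed, row $1$ of the first identity is row $0$ of $DY=0$, column $m_1$ of the second is column $1$ of $YD=0$ at $z-1$, and the other rows and columns are shifts of indices. Thus \eqref{TDE} says that $Y'=Y''$ on the window. Both $Y'$ and $Y''$ are annihilated by $D(z-1)$ on the left and by $D(z)$ on the right. So they agree on the window if and only if they agree everywhere, that is, if and only if $Y$ is a kernel.
\end{proof}

\begin{lemma}\label{uniq}
A solution of \eqref{TDE} containing only negative powers of $z$ is zero.
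\end{lemma}

\begin{proof}
Write its kernel as $Y_{i,j}(z)=y_{j-i}(z+i)$. The equations $DY=YD=0$ become
\begin{align}
(z-\tfrac12)\,y_n(z)&=s\,y_{n+m_1}(z-m_1)+s\,y_{n-m_2}(z+m_2),\label{left}\\
(z+n-\tfrac12)\,y_n(z)&=s\,y_{n+m_1}(z)+s\,y_{n-m_2}(z).\label{right}
\end{align}
Suppose the solution is nonzero. Let $d<0$ be the highest exponent of $z$ in the series $y_n$, $n\in N$, and choose $n\in N$ with $y_n=cz^d+\cdots$ and $c\ne0$.

If $-m_2<n<m_1$, then $n+m_1$ and $n-m_2$ lie in $N$, and the coefficient of $z^{d+1}$ in \eqref{right} gives $c=0$.

If $n\ge m_1$, then $n-m_2\in N$. Subtracting \eqref{left} from \eqref{right} taken at $z-m_1$ gives
\[
(z+n-m_1-\tfrac12)\,y_n(z-m_1)-(z-\tfrac12)\,y_n(z)=s\bigl(y_{n-m_2}(z-m_1)-y_{n-m_2}(z+m_2)\bigr).
\]
The right side is $O(z^{d-1})$. Hence $(n-m_1-m_1d)\,c=0$, while $n-m_1-m_1d>0$.

If $n\le-m_2$, then $n+m_1\in N$. Subtracting \eqref{left} from \eqref{right} taken at $z+m_2$ gives in the same way $(n+m_2+m_2d)\,c=0$, while $n+m_2+m_2d<0$. Each case contradicts $c\ne0$.
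\end{proof}

Two solutions of the form \eqref{form} differ by $O(z^{-q_a})$, and $q_a>0$. So Lemma~\ref{uniq} proves the uniqueness in Theorem~\ref{thm1}.

\section{Explicit formulas}\label{secExp}

For $\kappa=(\alpha-\beta)/m_1$, let $\gamma(\alpha,\beta)$ be the asymptotic expansion of $m_1^\kappa\,\Gamma\bigl(\frac{z+\alpha}{m_1}\bigr)/\Gamma\bigl(\frac{z+\beta}{m_1}\bigr)$ as $z\to+\infty$. By the classical formula \cite[\S5.11(iii)]{DLMF},
\begin{equation}\label{gamma}
\gamma(\alpha,\beta)=z^\kappa\sum_{n\ge0}\binom\kappa nB_n\Bigl(\kappa+1,\frac\alpha{m_1}\Bigr)\frac{m_1^n}{z^n}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
It remains to construct a kernel satisfying \eqref{lead} and to compute its entries. First let $a$ be of kind~1. Put $U=\sum_ie_{i,i+m_2}$, $D_0=D-sU$ and $E=\exp(-sU/m_2)$. Since $[U,D_0]=-m_2U$, we have $DE=ED_0$ and $E^{-1}D=D_0E^{-1}$. Define
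\[
Y^0_{i,j}=s^{\ell+1}\,\gamma\bigl(j-\tfrac12,\ i+m_1-\tfrac12\bigr)\qquad\text{if }j-i=m_1(1-\ell)-a\text{ with }\ell\in\ZZ,
\]
and $Y^0_{i,j}=0$ otherwise. This entry has leading term $s^{\ell+1}z^{-\ell-q_a}$. The relation $\Gamma(w+1)=w\Gamma(w)$ gives
\[
sY^0_{i-m_1,j}=(z+i-\tfrac12)Y^0_{i,j},\qquad sY^0_{i,j+m_1}=(z+j-\tfrac12)Y^0_{i,j},
\]
that is, $D_0Y^0=Y^0D_0=0$. Also $Y^0_{i+1,j+1}(z)=Y^0_{i,j}(z+1)$. Therefore $Y=EY^0E^{-1}$ is a kernel. Its entries are
\begin{equation}\label{Y}
Y_{i,j}=\sum_{p\ge0}\Bigl(\frac s{m_2}\Bigr)^p\sum_{r=0}^p\frac{(-1)^r}{r!\,(p-r)!}\,Y^0_{i+m_2r,\ j-m_2(p-r)}.
\end{equation}
In the $p$th term, $m_1\ell=m_2p+m_1-a-(j-i)$, so the sum converges $z^{-1}$-adically.

On the window $j-i<2m_1$, which forces $\ell\ge-1$. A term with $\ell=-1$ contributes $(s/m_2)^p(1-1)^p/p!=\delta_{p,0}$ to the coefficient of $z^{1-q_a}$. The case $\ell=-1$, $p=0$ occurs exactly when $j-i=2m_1-a$. This proves \eqref{lead}. Substituting \eqref{gamma} into \eqref{Y} gives $Y_{i-m_1,j}=g_a(z,i,j)$, as stated in Theorem~\ref{thm2}.

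Now let $a$ be of kind~2. Transposition turns $D$ and the window into those of the pair $(m_2,m_1)$, and it exchanges the two cases of \eqref{lead}. So we take for $Y$ the transpose of the kernel just constructed for the pair $(m_2,m_1)$ and the index $l-a$. Then $Y_{i-m_1,j}$ is the series $g_{l-a}(z,j+m_2,i-m_1)$ of that pair, which is the second case of Theorem~\ref{thm2}.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{secGW}

Put $x=T^0_0$, set $T^0_i=0$ for $i\ge1$, and write $T^a_i=q_{a,i}t^a_i$ for $a\ge1$. By \eqref{dim}, $\F$ lies in $\A=\CC(\e)[x][[\bt]]$. The string equation becomes
\begin{equation}\label{string}
\p_x\F=\sum_{a\ge1,\,i\ge0}(q_a+i+1)\,t^a_{i+1}\frac{\p\F}{\p t^a_i}+\frac1{2\e^2}\sum_{a,b\ge0}\langle\phi_a,\phi_b\rangle T^a_0T^b_0.
\end{equation}
Let $\Lambda=e^{\e\p_x}$. For an operator $A=\sum_n\alpha_n(x)\Lambda^n$, put $A_+=\sum_{n\ge0}\alpha_n\Lambda^n$, $A_-=A-A_+$ and $\res A=\alpha_0$.

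\begin{theoremA}[\cite{MT,CL}]
There are operators with coefficients in $\A$,
\[
L_1=\Lambda+\sum_{n\le0}v_n\Lambda^n,\qquad L_2=e^{(\Lambda-2+\Lambda^{-1})\F}\Lambda^{-1}+\sum_{n\ge0}\bar v_n\Lambda^n,\qquad L_1^{m_1}=L_2^{m_2}=:L,
\]
with the following property. For $a$ of kind $\nu$ and $i\in\ZZ$, put $A_{a,i}=L_\nu^{m_\nu(q_a+i)}$. For $i\ge0$, put $B_{a,i}=(A_{a,i})_+$ if $\nu=1$, and $B_{a,i}=-(A_{a,i})_-$ if $\nu=2$. Then, for $i\ge0$,
\begin{equation}\label{lax}
\e\frac{\p L_1}{\p t^a_i}=[B_{a,i},L_1],\qquad\e\frac{\p L_2}{\p t^a_i}=[B_{a,i},L_2],\qquad\e(\Lambda-1)\frac{\p\F}{\p t^a_i}=\res A_{a,i}.
\end{equation}
\end{theoremA}

Milanov and Tseng \cite{MT} identify the Frobenius manifold of $\PP^1_{m_1,m_2}$ (see also \cite{Rossi}) and prove Hirota equations for its total descendant potential. That potential equals $e^\F$ by Teleman's theorem \cite{Teleman}. From the Hirota equations, Carlet and van de Leur \cite[\S2]{CL} derive dressing operators and their Sato--Wilson equations, and \eqref{lax} is read off from these after replacing $\e$ by $-\e$. The last equation in \eqref{lax} is the $\Lambda^0$-coefficient of the equation for the second dressing operator, whose leading coefficient is $e^{(\Lambda-1)\F}$.

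We identify $A=\sum\alpha_n\Lambda^n$ with the $\ZZ\times\ZZ$ matrix $A_{i,j}=\alpha_{i-j}(x-i\e)$. This respects products, and $L$ and the $B_{a,i}$ become band matrices. Let
\[
\Pi=\sum_{i\ge1}e_{i,i},\qquad\Pi'=1-\Pi,\qquad J=[\Pi,L],\qquad G_a(\lambda)=\sum_{i\in\ZZ}A_{a,i}\,\lambda^{-q_a-i-1}.
\]
A given entry of $A_{a,i}$ vanishes for $i\ll0$, so the entries of $G_a$ lie in $\lambda^{-q_a}\A((\lambda^{-1}))$. Since $LA_{a,i}=A_{a,i}L=A_{a,i+1}$,
\begin{equation}\label{eigen}
LG_a(\lambda)=G_a(\lambda)L=\lambda G_a(\lambda).
\end{equation}
For a band matrix $B$, the commutator $[\Pi,B]=\Pi B\Pi'-\Pi'B\Pi$ has finitely many nonzero entries. In the traces below, each $G_a$ is separated from the next by such a commutator. So all sums over matrix indices are finite, and the traces are cyclic.

Define
\[
\nabla_b(\mu)=\e\sum_{j\ge0}\mu^{-q_b-j-1}\frac\p{\p t^b_j},\qquad X_b(\mu)=\sum_{j\ge0}[\Pi,B_{b,j}]\,\mu^{-q_b-j-1}.
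\]
The corner $\Pi A\Pi'$ involves only positive powers of $\Lambda$, and $\Pi'A\Pi$ only negative ones. Hence, for $i<0$,
\begin{equation}\label{corner}
\Pi A_{a,i}\Pi'=0\quad(a\text{ of kind }1),\qquad\Pi'A_{a,i}\Pi=0\quad(a\text{ of kind }2).
\end{equation}
It follows that $X_b=\Pi G_b\Pi'$ for $b$ of kind~1, and $X_b=\Pi'G_b\Pi$ for $b$ of kind~2. In both cases, \eqref{eigen} and $[L,\Pi']=J=-[L,\Pi]$ give the basic identity
\begin{equation}\label{key}
(L-\mu)\,X_b(\mu)\,(L-\mu)=J\,G_b(\mu)\,J.
\end{equation}

Fix $a_1,a_2,\dots$, and abbreviate $G_j=G_{a_j}(\lambda_j)$ and $\nabla_j=\nabla_{a_j}(\lambda_j)$. For $k\ge2$, put
\[
\Omega_k=-\sum_{\sigma\in S_k/C_k}\frac{\Tr\bigl(G_{\sigma(1)}J\cdots G_{\sigma(k)}J\bigr)}{\prod_{i=1}^k(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}.
\]
We expand denominators for $|\lambda_1|<\dots<|\lambda_k|$, that is, in $\A((\lambda_1^{-1}))\cdots((\lambda_k^{-1}))$. The final identity does not depend on this choice, as one sees by clearing denominators.

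\begin{lemma}\label{rec}
For $k\ge2$, we have $\nabla_{k+1}\Omega_k=\Omega_{k+1}$.
\end{lemma}

\begin{proof}
Put $\mu=\lambda_{k+1}$ and $X=X_{a_{k+1}}(\mu)$. Along the flow generated by $B=B_{b,j}$, equation \eqref{lax} and the Jacobi identity give
\[
\e\p G_i=[B,G_i],\qquad\e\p J=[B,J]+[[\Pi,B],L].
\]
The terms $[B,\,\cdot\,]$ cancel in a trace. Thus $\nabla_{k+1}$ acts on each trace in $\Omega_k$ by replacing one factor $J$ at a time with $[X,L]$. If this factor stands between $G_i$ and $G_j$ in the cyclic order, then \eqref{eigen} and \eqref{key} give
\[
\frac{G_i[X,L]G_j}{\lambda_i-\lambda_j}=-G_iXG_j=\frac{G_iJG_{k+1}JG_j}{(\lambda_i-\mu)(\mu-\lambda_j)}.
\]
So $k+1$ is inserted between $i$ and $j$. Each cyclic ordering of $1,\dots,k+1$ arises exactly once in this way.
\end{proof}

\begin{lemma}\label{two}
The series $\Delta_2=\nabla_1\nabla_2\F-\Omega_2+S_{a_1,a_2}(\lambda_1,\lambda_2)$ is independent of $x$ and contains only negative powers of $\lambda_1$ and $\lambda_2$.
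\end{lemma}

\begin{proof}
Write $a,b,\lambda,\mu$ for $a_1,a_2,\lambda_1,\lambda_2$. By \eqref{eigen} and \eqref{key},
\[
\Omega_2=\Tr G_a(\lambda)X_b(\mu)=\sum_{i\in\ZZ,\,j\ge0}\omega_{i,j}\,\lambda^{-q_a-i-1}\mu^{-q_b-j-1},\qquad\omega_{i,j}=\Tr A_{a,i}[\Pi,B_{b,j}].
\]
Let $i\ge0$. Replacing $x$ by $x+\e$ shifts both matrix indices by one, which amounts to replacing $\Pi$ by $\Pi+e_{0,0}$. Hence
\[
(\Lambda-1)\,\omega_{i,j}=\Tr A_{a,i}[e_{0,0},B_{b,j}]=\res[B_{b,j},A_{a,i}]=(\Lambda-1)\,\e^2\frac{\p^2\F}{\p t^a_i\,\p t^b_j},
\]
by \eqref{lax}. An element of $\A$ fixed by $\Lambda$ is independent of $x$. So it remains to show that the terms of $\Omega_2$ with $i<0$ add up to $S_{a,b}$.

Let $i<0$. If $a$ and $b$ are of different kinds, then $\omega_{i,j}=0$ by \eqref{corner}. Suppose both are of kind $\nu$. For powers $A,B$ of $L_\nu$, put
\[
c(A,B)=\sum_{u,v\in\ZZ}(\Pi_{u,u}-\Pi_{v,v})\,B_{u,v}A_{v,u}.
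\]
By \eqref{corner}, $\omega_{i,j}=\pm c(A_{a,i},A_{b,j})$, with the upper sign for $\nu=1$. Splitting $\Pi_{u,u}-\Pi_{v,v}$ at the intermediate index of a product $BC$ gives
\[
c(A,BC)=c(CA,B)+c(AB,C).
\]
All these sums are finite: the index differences are bounded on one side and add up to zero, and the indices must lie on both sides of $\frac12$. Thus, for fixed $h\in\ZZ$, the function $f(n)=c(L_\nu^{h-n},L_\nu^n)$ is additive in $n$, so $f(n)=nf(1)$. Since $f(h)=c(1,L_\nu^h)=0$, we get $f=0$ when $h\ne0$. When $h=0$, only the leading coefficients of $L_\nu$ and $L_\nu^{-1}$ contribute to $f(1)$, and $f(1)=\pm1$.

Therefore $\omega_{i,j}=m_\nu(q_b+j)$ if $q_a+i+q_b+j=0$, and $\omega_{i,j}=0$ otherwise. The terms with $i<0$ thus vanish unless $q_a+q_b\in\ZZ$, and in that case their sum is
\begin{equation}\label{S}
\sum_{j\ge0}m_\nu(q_b+j)\,\lambda^{q_b+j-1}\mu^{-q_b-j-1}=S_{a,b}(\lambda,\mu).
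\end{equation}
This proves the lemma.
\end{proof}

We next connect $\Omega_k$ with the TDE.

\begin{lemma}\label{init}
At $\bt=0$,
\[
\Tr(G_1J\cdots G_kJ)=\Tr\prod_{j=1}^k\e^{1-q_{a_j}}M_{a_j}\Bigl(\frac{\lambda_j-x}\e,\frac1\e\Bigr).
\]
\end{lemma}

\begin{proof}
Set $\bt=0$. We will use that $1+\Lambda+\dots+\Lambda^{n-1}$ is injective on polynomials in $x$.

By \eqref{string}, $\p_x\F=0$ and $\p_x\p_{t^a_0}\F=\delta_{a,m_1}x/\e^2$. So $L_2$ has leading coefficient $1$, and \eqref{lax} gives $\res A_{a,0}=\delta_{a,m_1}(x+\e/2)$. If $L_1=\Lambda+v\Lambda^{1-a}+\cdots$ with $1\le a<m_1$, then $0=\res L_1^a=(1+\dots+\Lambda^{a-1})v$, so $v=0$. By induction on $a$, and by the same argument for $L_2$,
\begin{equation}\label{L0}
L_1=\Lambda+O(\Lambda^{1-m_1}),\qquad L_2=\Lambda^{-1}+O(\Lambda^{m_2-1}),\qquad L=\Lambda^{m_1}+x+\frac\e2+\Lambda^{-m_2}.
\end{equation}

Since $\p_xL=1$, both $V=\p_xL_\nu$ and $V=L_\nu^{1-m_\nu}/m_\nu$ solve $\sum_{n=0}^{m_\nu-1}L_\nu^nVL_\nu^{m_\nu-1-n}=1$. The left side is injective in $V$, as its leading coefficient shows. So the two solutions coincide, and $\p_xA_{a,i}=(q_a+i)A_{a,i-1}$. This says that $(\p_x+\p_\lambda)G_a=0$. Hence
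\[
G_a(\lambda)=\e^{1-q_a}Y(z),\qquad z=\frac{\lambda-x}\e,
\]
for a matrix $Y$ with entries in $z^{1-q_a}\CC(s)((z^{-1}))$, where $s=1/\e$.

By \eqref{L0}, $L-\lambda=\e D$, so \eqref{eigen} gives $DY=YD=0$. Raising both indices by one replaces $x$ by $x-\e$, and so $z$ by $z+1$. Thus $Y$ is a kernel. On the window, $A_{a,i}$ vanishes for $i\le-3$, and by \eqref{L0} the matrix $A_{a,-2}$ agrees there with $\Lambda^{-m_1(2-q_a)}$ for kind~1 and with $\Lambda^{m_2(2-q_a)}$ for kind~2. This is \eqref{lead}. By Lemma~\ref{dict} and Theorem~\ref{thm1}, $M[Y]=M_a$.

Finally, \eqref{L0} gives
\[
J=\sum_{j=1}^{m_1}e_{j,j-m_1}-\sum_{j=1-m_2}^0e_{j,j+m_2}.
\]
So the nonzero columns of $YJ$ have indices in $\{1-m_1,\dots,m_2\}$, and the square submatrix of $YJ$ on these indices is $M[Y]$. The trace of a product of such matrices depends only on these submatrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
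Let $\Delta_k$ be the value at $\bt=0$ of
\[
\nabla_1\cdots\nabla_k\F-\Omega_k+\delta_{k,2}\,S_{a_1,a_2}(\lambda_1,\lambda_2).
\]
By Lemma~\ref{rec}, it is obtained by applying $\nabla_3,\dots,\nabla_k$ to the series of Lemma~\ref{two}. So $\Delta_k$ is independent of $x$ and contains only negative powers of each $\lambda_j$.

Put $\p=\p_x+\sum_j\p_{\lambda_j}$. By Lemma~\ref{init}, $\p\,\Omega_k=0$ at $\bt=0$. The commutator of $\nabla_a(\lambda)$ with the vector field in \eqref{string} is $-\p_\lambda\nabla_a(\lambda)$. Hence, at $\bt=0$,
\[
\p\,\nabla_1\cdots\nabla_k\F=\delta_{k,2}\,\frac{q_{a_1,0}\,q_{a_2,0}\,\langle\phi_{a_1},\phi_{a_2}\rangle}{\lambda_1^{q_{a_1}+1}\lambda_2^{q_{a_2}+1}}=-\delta_{k,2}\,\p S_{a_1,a_2}.
\]
For the last equality, apply $\p_\lambda+\p_\mu$ to \eqref{S}: the sum telescopes to $m_\nu q_b(q_b-1)\lambda^{q_b-2}\mu^{-q_b-1}$.

We conclude that $\sum_j\p_{\lambda_j}\Delta_k=0$. Suppose $\Delta_k\ne0$. In a nonzero homogeneous component, which is a finite sum, take a monomial with the lowest exponent of $\lambda_1$. Its $\lambda_1$-derivative is nonzero and cannot cancel against any other term. This contradiction shows that $\Delta_k=0$.

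By definition, $F_{a_1,\dots,a_k}(\lambda_1,\dots,\lambda_k;1;\e)$ is the value of $\prod_j\e^{q_{a_j}-1}\cdot\nabla_1\cdots\nabla_k\F$ at $x=0$, $\bt=0$. So $\Delta_k=0$ and Lemma~\ref{init} give \eqref{kpoint} for $Q=1$. Give each of $\lambda_j$, $\e$ and $Q^\rho$ degree one. Then both sides of \eqref{kpoint} are homogeneous of degree $-k$, the left side by \eqref{dim}. Therefore \eqref{kpoint} holds for all $Q$.
\end{proof}

\end{document}
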